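\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\vfi}{\varphi}
\newcommand{\per}{\textnormal{per}}
\newcommand{\Patm}{P_{\textnormal{atm}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Convexity and weak formulations of steady water waves]{Convexity and the equivalence of weak formulations for steady water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Varvaruca and Zarnescu that the weak velocity, stream function and height formulations for steady water waves are equivalent when the H\"older exponent exceeds $1/3$. The Euler equations are recovered from the height equation by a convexity inequality, with no regularization and no condition on the exponent. A separate supplement extends the equivalence to all exponents above $1/4$.
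\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional gravity wave travelling over a flat bed, faster than any of its fluid particles, can be described in three ways: by its velocity and pressure, by its stream function, or, following Dubreil-Jacotin, by the heights of its streamlines. For smooth solutions the chain rule converts each description into the others \cite{CS04}. Constantin and Strauss \cite{CS11} constructed weak solutions of the height equation of class $C^{1,\alpha}$, for which this calculation is not available. Varvaruca and Zarnescu \cite{VZ} then proved that the three weak formulations are equivalent in this class if $\alpha>1/3$. Later work treats solutions with Sobolev regularity \cite{MM} and waves of fixed mean depth \cite{SG}. For the H\"older theorem itself we know of no proof simpler than the original one.

The theorem has two substantial steps. One must derive Bernoulli's law from the Euler equations. Conversely, one must derive the horizontal momentum equation from the stream function or height equation, each of which expresses only the balance of vertical momentum. In \cite{VZ} each step has its own regularization argument. The second is the more involved: two equations are mollified, one is divided by the mollified horizontal velocity and combined with the other, and five commutator terms are estimated using $\alpha>1/3$.

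The proof given in Section 4 removes this second argument altogether. The height equation comes from a Lagrangian which is \emph{convex} in the gradient. We compare a solution with its horizontal translates by the tangent plane inequality. Equality holds for the zero translate, and differentiating there gives the horizontal momentum equation. No error term arises, and the height function need only be $C^1$. For Bernoulli's law we keep, as in \cite{VZ}, the commutator estimate of Constantin, E and Titi \cite{CET}, but we apply it to the velocity, so that there is a single remainder. One change of variables then connects all the equations. Section 5, which is not needed for this proof, examines the single remainder more closely and lowers the threshold to $1/4$. This answers part of a question raised in \cite{VZ}.

The variational structure of the height equation is due to Constantin, Sattinger and Strauss \cite{CSS}, and the conservation law we extract is the one that Noether's theorem attaches to translations. That convexity can replace second derivatives in identities of this kind was shown by Degiovanni, Musesti and Squassina \cite{DMS} for the Pucci--Serrin identity. For integrable vorticity, the height function is also known to be smooth in the horizontal variable, by elliptic estimates \cite{EM}. Our proof does not rely on any of these results.

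\section{The unknowns of the steady water waves problem}

We first recall the standard correspondences between the three unknowns, which do not involve the momentum equations. Let $\alpha\in(0,1]$. The subscript ``per'' denotes periodicity, with a fixed period, in the horizontal variable. The free surface is the graph of a positive function $\eta\in C^{1,\alpha}_\per(\Rr)$, and the fluid occupies
\[
D_\eta=\{(x,y):x\in\Rr,\ 0<y<\eta(x)\}.
\]
Equations in divergence form are understood in the sense of distributions. Their fluxes will always be continuous, so test functions of class $C^1_0$ may be used. Boundary conditions hold pointwise.

\subsection{The velocity field}
Let $c$ be the wave speed, let $u,v\in C^{0,\alpha}_\per(\overline{D_\eta})$ be the components of the velocity, and write $U=(U_1,U_2)=(u-c,v)$. The kinematic conditions are
\begin{equation}\label{kinU}
\begin{gathered}
\dv U=0\ \text{ in }D_\eta,\qquad u<c\ \text{ in }\overline{D_\eta},\\
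v=0\ \text{ on }y=0,\qquad v=(u-c)\eta_x\ \text{ on }y=\eta(x).
\end{gathered}
\end{equation}

\subsection{The stream function}
The relation $U=(\psi_y,-\psi_x)$ matches these fields with the functions $\psi\in C^{1,\alpha}_\per(\overline{D_\eta})$ such that, for some constant $p_0<0$,
\begin{equation}\label{kinpsi}
\psi_y<0\ \text{ in }\overline{D_\eta},\qquad \psi=-p_0\ \text{ on }y=0,\qquad \psi=0\ \text{ on }y=\eta(x).
\end{equation}
Indeed, \eqref{kinpsi} gives \eqref{kinU} on differentiating $\psi$ along the boundary. Conversely, given \eqref{kinU}, put $\psi_0(x,y)=\int_0^yU_1(x,s)\,ds$. The flux of $U$ out of a closed rectangle in $D_\eta$ is zero, since this is true of its mollifications. By continuity the same holds for rectangles resting on the bed, where $v=0$, and this says that $\partial_x\psi_0=-v$. Thus $\psi_0\in C^{1,\alpha}_\per(\overline{D_\eta})$, and its derivative along the surface is $-v+(u-c)\eta_x=0$. Let $p_0<0$ be its value there, and take $\psi=\psi_0-p_0$.

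\subsection{The height function}
Let $R=\Rr\times(p_0,0)$. The pairs $(\eta,\psi)$ satisfying \eqref{kinpsi} correspond in turn to the functions $h\in C^{1,\alpha}_\per(\overline R)$ with
\begin{equation}\label{kinh}
h_p>0\ \text{ in }\overline R,\qquad h=0\ \text{ on }p=p_0.
\end{equation}
Here $\eta=h(\cdot,0)$ and, for each $q=x$, the increasing functions $p\mapsto h(q,p)$ and $y\mapsto-\psi(x,y)$ are inverse to each other. Whichever of $\psi$ and $h$ is given, the inverse function theorem shows that $(q,p)\mapsto(q,h(q,p))$ is a $C^1$ diffeomorphism of $R$ onto $D_\eta$, with
\begin{equation}\label{Uh}
U=(\psi_y,-\psi_x)=-\frac{1}{h_p}\,(1,h_q).
\end{equation}
By periodicity $\psi_y$ and $h_p$ are bounded away from zero, so this map is bi-Lipschitz. Hence \eqref{Uh} transfers $C^{1,\alpha}$ regularity up to the boundary in both directions. We use the same letter for a function on $D_\eta$ and the corresponding function on $R$.

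\section{The three weak formulations}

\subsection{Weak velocity formulation}
Let $g$ be the acceleration of gravity and $\Patm$ the atmospheric pressure. Besides \eqref{kinU}, the velocity and the pressure $P$ are required to satisfy
\begin{subequations}\label{vel}
\begin{align}
((u-c)^2)_x+((u-c)v)_y&=-P_x&&\text{in }D_\eta,\label{hor}\\
((u-c)v)_x+(v^2)_y&=-P_y-g&&\text{in }D_\eta,\label{ver}\\
P&=\Patm&&\text{on }y=\eta(x).\label{velb}
\end{align}
\end{subequations}
We shall write
\[
\Pi=P+gy,\qquad F=\Pi+\tfrac12|U|^2.
\]
The momentum equations \eqref{hor}--\eqref{ver} then read $\dv(U\otimes U)+\nabla\Pi=0$.

\subsection{Weak stream function formulation}
Besides \eqref{kinpsi}, one requires that, for some function $\Gamma$ on $[p_0,0]$ and some constant $Q$,
\begin{subequations}\label{str}
\begin{align}
(\psi_x\psi_y)_x-\tfrac12(\psi_x^2-\psi_y^2)_y-(\Gamma(-\psi))_y&=0&&\text{in }D_\eta,\label{stra}\\
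|\nabla\psi|^2+2gy&=Q&&\text{on }y=\eta(x).\label{strb}
\end{align}
\end{subequations}

\subsection{Weak height formulation}
Besides \eqref{kinh}, one requires that, again for some $\Gamma$ and $Q$,
\begin{subequations}\label{hei}
\begin{align}
\Big(\frac{h_q}{h_p}\Big)_q+\Big(\Gamma(p)-\frac{1+h_q^2}{2h_p^2}\Big)_p&=0&&\text{in }R,\label{heia}\\
\frac{1+h_q^2}{2h_p^2}+gh&=\frac Q2&&\text{on }p=0.\label{heib}
\end{align}
\end{subequations}
Adding a constant to $\Gamma$ changes neither \eqref{str} nor \eqref{hei}.

\section{The equivalence of the three formulations}

The equivalence results \cite[Theorem 2]{CS11} and \cite[Theorem 2.1]{MM} assume that $u$, $v$ and $P$ belong to $W^{1,r}$, with $r>2$ and $r>1$ respectively. The following result, \cite[Theorem 1]{VZ}, requires no derivatives of these functions. The unknowns in it are related as in Section 2.

\begin{theorem}[Varvaruca and Zarnescu]\label{main}
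For $\alpha\in(1/3,1]$, the following problems are equivalent:
\begin{itemize}
\item[(i)] \eqref{kinU} and \eqref{vel}, with $\eta\in C^{1,\alpha}_\per(\Rr)$ and $u,v,P\in C^{0,\alpha}_\per(\overline{D_\eta})$;
\item[(ii)] \eqref{kinpsi} and \eqref{str}, with $\Gamma\in C^{0,\alpha}([p_0,0])$, $\eta\in C^{1,\alpha}_\per(\Rr)$ and $\psi\in C^{1,\alpha}_\per(\overline{D_\eta})$;
\item[(iii)] \eqref{kinh} and \eqref{hei}, with $\Gamma\in C^{0,\alpha}([p_0,0])$ and $h\in C^{1,\alpha}_\per(\overline R)$.
\end{itemize}
\end{theorem}

We need three lemmas. The first moves the conservation laws to the strip, by the substitution in test functions that is also used in \cite{VZ}.

\begin{lemma}\label{change}
Let $U$ and $h$ be related as in Section 2, and let $P$ be continuous. Then each equation on the left holds in $D_\eta$ if and only if the one on its right holds in $R$:
\begin{align}
\text{\eqref{hor}}\quad&\Longleftrightarrow\quad(\Pi h_p+1/h_p)_q-(\Pi h_q)_p=0,\label{H}\\
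\text{\eqref{ver}}\quad&\Longleftrightarrow\quad(h_q/h_p)_q+\Pi_p=0,\label{V}\\
\dv(FU)=0\quad&\Longleftrightarrow\quad F_q=0.\label{E}
\end{align}
\end{lemma}

\begin{proof}
The change of variables identifies $C^1_0(D_\eta)$ with $C^1_0(R)$. We have $\vfi_q=\vfi_x+h_q\vfi_y$, $\vfi_p=h_p\vfi_y$ and $dx\,dy=h_p\,dq\,dp$. So, for continuous $A$ and $B$,
\[
\int_{D_\eta}(A\vfi_x+B\vfi_y)\,dx\,dy=\int_R\big(h_pA\,\vfi_q+(B-h_qA)\,\vfi_p\big)\,dq\,dp.
\]
Take $(A,B)$ to be $U_1U+(\Pi,0)$, $U_2U+(0,\Pi)$ and $FU$ in turn, and use $h_pU_1=-1$ and $U_2-h_qU_1=0$.
\end{proof}

The second lemma is the convexity argument.

\begin{lemma}\label{convex}
Let $h\in C^1(R)$ satisfy $h_p>0$ and \eqref{heia}, with $\Gamma$ continuous, and let $\Pi=\Gamma(p)-(1+h_q^2)/(2h_p^2)$. Then $(\Pi h_p+1/h_p)_q-(\Pi h_q)_p=0$ in $R$.
\end{lemma}

\begin{proof}
For each $p$, the function
\[
L(p;a,b)=\frac{1+a^2}{2b}+\Gamma(p)\,b
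\]
is convex in the half-plane $b>0$, since $1/b$ and $a^2/b$ are. At $(a,b)=\nabla h$, its value and its gradient in $(a,b)$ are
\[
\ell=\Pi h_p+\frac{1+h_q^2}{h_p},\qquad \sigma=\Big(\frac{h_q}{h_p},\,\Pi\Big),
\]
and \eqref{heia} says that $\dv\sigma=0$. Write $f^t(q,p)=f(q+t,p)$. As $L$ does not depend on $q$, convexity gives
\[
\ell^t-\ell\ \ge\ \sigma\cdot\nabla(h^t-h)\qquad\text{for all }t\in\Rr.
\]
Multiply by a nonnegative $\vfi\in C^1_0(R)$ and integrate. On the left, move the translation onto $\vfi$. On the right, use $\dv\sigma=0$ with the test function $(h^t-h)\vfi$. The result is
\[
\int_R\big(\ell\,(\vfi^{-t}-\vfi)+(h^t-h)\,\sigma\cdot\nabla\vfi\big)\,dq\,dp\ \ge\ 0.
\]
This integral is differentiable in $t$, because only the $C^1$ functions $\vfi$ and $h$ are translated. It vanishes at $t=0$, so it has a minimum there, and therefore
\[
0=\int_R(\ell\,\vfi_q-h_q\,\sigma\cdot\nabla\vfi)\,dq\,dp
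=\int_R\big((\Pi h_p+1/h_p)\,\vfi_q-\Pi h_q\,\vfi_p\big)\,dq\,dp.
\]
Every test function is a difference of two nonnegative ones, so the lemma follows.
\end{proof}

The third lemma is the steady, local form of the energy conservation theorem of \cite{CET} (see also \cite{DR}), and we prove it by their method. It is the only place where the size of $\alpha$ matters.

\begin{lemma}\label{energy}
If \textup{(i)} holds with $\alpha>1/3$, then $\dv(FU)=0$ in $D_\eta$.
\end{lemma}

\begin{proof}
Fix $\vfi\in C^1_0(D_\eta)$. Let $f_\eps$ denote the convolution of $f$ with a standard radial mollifier of small radius $\eps$, and put $T=(U\otimes U)_\eps-U_\eps\otimes U_\eps$. Neither $T$ nor $\nabla U_\eps$ changes if a constant vector is subtracted from $U$. To estimate them at $z\in\supp\vfi$ we may thus replace $U$ by $U-U(z)$, which is $O(\eps^\alpha)$ in $B_\eps(z)$. This gives, uniformly on $\supp\vfi$,
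\begin{equation}\label{est}
T=O(\eps^{2\alpha}),\qquad\nabla U_\eps=O(\eps^{\alpha-1}).
\end{equation}
Near $\supp\vfi$ we have $\dv U_\eps=0$ and $(U_\eps\cdot\nabla)U_\eps+\nabla\Pi_\eps=-\dv T$. Taking the scalar product with $\vfi U_\eps$ and integrating by parts, we find
\begin{equation}\label{flux}
\int_{D_\eta}\big(\Pi_\eps+\tfrac12|U_\eps|^2\big)\,U_\eps\cdot\nabla\vfi\,dx\,dy
=-\int_{D_\eta}T:\nabla(\vfi U_\eps)\,dx\,dy.
\end{equation}
As $\eps\to0$, the left side tends to $\int FU\cdot\nabla\vfi$. The right side is $O(\eps^{3\alpha-1})$, so it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 2, any one of (i)--(iii) provides $\eta$, $U$, $\psi$ and $h$ with the stated regularity, satisfying \eqref{kinU}--\eqref{Uh}. Suppose for the moment that $P$, $\Gamma$ and $Q$ are related by
\begin{equation}\label{bern}
F=\Gamma(p),\qquad Q=2(\Gamma(0)-\Patm).
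\end{equation}
Then
\[
\Pi=\Gamma(-\psi)-\tfrac12|\nabla\psi|^2=\Gamma(p)-\frac{1+h_q^2}{2h_p^2}.
\]
The first expression turns \eqref{ver} into \eqref{stra}, and the second turns the equation on the right of \eqref{V} into \eqref{heia}. On the surface we have $2(P-\Patm)=Q-|\nabla\psi|^2-2gy$. So \eqref{bern} implies
\begin{equation}\label{same}
\text{\eqref{ver}}\Leftrightarrow\text{\eqref{stra}}\Leftrightarrow\text{\eqref{heia}},
\qquad
\text{\eqref{velb}}\Leftrightarrow\text{\eqref{strb}}\Leftrightarrow\text{\eqref{heib}}.
\end{equation}

Assume (i). Lemma \ref{energy} and \eqref{E} give $F_q=0$. Since $F\in C^{0,\alpha}(\overline R)$, it follows that $F=\Gamma(p)$ with $\Gamma\in C^{0,\alpha}([p_0,0])$. Define $Q$ by \eqref{bern}. Then \eqref{same} yields (ii) and (iii).

Assume (ii) or (iii). Add a constant to $\Gamma$ so that the second relation in \eqref{bern} holds, and define $P\in C^{0,\alpha}_\per(\overline{D_\eta})$ by the first. By \eqref{same} we have \eqref{ver}, \eqref{velb} and \eqref{heia}. Lemma \ref{convex} and \eqref{H} supply the remaining equation \eqref{hor}, so (i) holds.
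\end{proof}

\section{Smaller H\"older exponents}

The proof of Theorem \ref{main} is complete, and this section is a supplement to it. That proof shows that (ii) and (iii) are equivalent, and imply (i), for every $\alpha\in(0,1]$. It does so even if $C^{0,\alpha}$ and $C^{1,\alpha}$ are replaced by $C^0$ and $C^1$. Any improvement of Lemma \ref{energy} therefore improves the whole theorem. One is available because $U$ does not vanish: its direction has twice the assumed H\"older exponent. The argument is modelled on the known double regularity of the pressure (see, for example, \cite{CD}).

\begin{theorem}
Problems \textup{(i)--(iii)} are also equivalent for $\alpha\in(1/4,1/3]$.
\end{theorem}

\begin{proof}
By \eqref{est} and \eqref{flux}, it suffices to show that $T:\nabla U_\eps=O(\eps^{4\alpha-1})$ uniformly on $\supp\vfi$. Fix a point of this set. Translate and rotate the axes so that the point is $0$ and $U(0)=(\kappa,0)$ with $\kappa>0$. This preserves $T:\nabla U_\eps$ and the equations for $U$ and $\Pi$. Let $2d$ be the distance from $\supp\vfi$ to $\partial D_\eta$. All constants below, and a positive lower bound for $\kappa$, are independent of the point.

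With $z=x+iy$ and $f=U_1+iU_2$, the mass and momentum equations become $\partial_zf+\partial_{\bar z}\bar f=0$ and $\partial_{\bar z}F+\partial_z(f^2/2)=0$. Hence
\[
\partial_{\bar z}(\kappa\bar f-F)=\partial_zG,\qquad\text{where }G=\tfrac12(f-\kappa)^2.
\]
We use two facts about the Beurling transform $Sw(z)=-\frac1\pi\,\mathrm{p.v.}\!\int w(\zeta)(\zeta-z)^{-2}\,dA(\zeta)$, see \cite[Chapter 4]{AIM}. It satisfies $\partial_{\bar z}Sw=\partial_zw$ for $w\in L^2(\mathbb C)$, and the transform of the indicator function of a disc vanishes in that disc. By the second fact, $H=S(G\mathbf 1_{B_d})$ is given for $|z|<s\le d$ by
\[
-\pi H(z)=\int_{B_s}\frac{G(\zeta)-G(z)}{(\zeta-z)^2}\,dA(\zeta)+\int_{B_d\setminus B_s}\frac{G(\zeta)}{(\zeta-z)^2}\,dA(\zeta).
\]
The choice $s=d$ shows that $H$ is bounded and continuous in $B_d$. Thus $\kappa\bar f-F-H$ is bounded and holomorphic in $B_d$, and so Lipschitz in $B_{d/2}$. For $0<|z|<d/2$, apply the formula with $s=2|z|$ both at $z$ and at $0$. The $C^{0,\alpha}$ seminorm of $G$ in $B_s$ is at most $Cs^\alpha$, and $|G(\zeta)|\le C|\zeta|^{2\alpha}$. Since $2\alpha<1$, we get
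\[
|H(z)-H(0)|\le Cs^{2\alpha}+Cs\int_s^dr^{2\alpha-2}\,dr\le C|z|^{2\alpha}.
\]
The imaginary part of $\kappa\bar f-F$ is $-\kappa U_2$, so $|U_2(z)|\le C|z|^{2\alpha}$.

At the origin, the argument for \eqref{est} now gives $T_{12}=O(\eps^{3\alpha})$ and $\nabla(U_2)_\eps=O(\eps^{2\alpha-1})$. The latter bound also holds for $\partial_x(U_1)_\eps=-\partial_y(U_2)_\eps$. The remaining derivative, $\partial_y(U_1)_\eps$, is multiplied in $T:\nabla U_\eps$ by $T_{12}$. Together with \eqref{est}, this makes every term $O(\eps^{4\alpha-1})$.
\end{proof}

We do not know whether (i) implies (ii) when $\alpha\le1/4$.

\end{document}
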